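# Nevanlinna domains with large boundaries, one pole at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belov, Borichev and Fedorovskiy proved that the accessible boundary of a Nevanlinna domain can have any Hausdorff dimension in $[1,2]$. We give a short proof based on one compactness argument: adding a single simple pole to a univalent rational map attaches a tangent disc to its image. The proof gives more. Every totally disconnected compact set lies in the accessible boundary of a Nevanlinna domain, so the accessible boundary can have positive area. We also give short proofs of their theorems on the Paley–Wiener space and on univalent rational functions with long boundaries.

## 1. Introduction

Let $\mathbb D$ be the unit disc, $\mathbb T$ the unit circle and $\mathbb C_+$ the upper half-plane. Let $f$ map $\mathbb D$ conformally onto a bounded domain $G$. Then $G$ is a *Nevanlinna domain* if $\bar f=u/v$ almost everywhere on $\mathbb T$ for some $u,v\in H^\infty(\mathbb D)$, $v\not\equiv0$. These domains govern uniform approximation by polyanalytic polynomials [5]. We write $\partial_aG$ for the set of boundary points accessible by a curve in $G$, and $\dim$ for Hausdorff dimension.

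### Known results

Mazalov constructed Nevanlinna domains whose boundaries are nowhere analytic [8], non-rectifiable [9], and of dimension greater than $3/2$ [10]. His maps, like those in [2], have the form
$$
f(z)=\sum_n\frac{c_n}{1-\bar a_nz},\qquad a_n\in\mathbb D,\quad \sum_n(1-|a_n|)<\infty. \tag{1}
$$
The best results known to me are those of Belov, Borichev and Fedorovskiy [4]. Their main theorem says that the boundary of a Nevanlinna domain can have any dimension $\beta\in[1,2]$ ([4, Theorem 1], in the arXiv numbering). They prove it in two forms.

* There is a univalent $f$ of the form (1) mapping $\mathbb D$ onto a Nevanlinna domain $G$ with $\dim\partial_aG=\beta$ ([4, Theorem 3]).
* There is a univalent $F\in PW^\infty_{[0,1]}$ with $\dim\partial F(\mathbb C_+)=\beta$ ([4, Theorem 4]).

Here $PW^\infty_{[0,1]}$ consists of the functions in $H^\infty(\mathbb C_+)$ whose boundary values have Fourier spectrum in $[0,1]$. A separate construction gives a domain for which $\partial G$ has positive area and $\partial_aG$ has Minkowski dimension $2$ ([4, Theorem 5]). I know of no other proofs of these results.

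### Results of this paper

**Theorem A.** *Let $K\subset\mathbb C$ be a nonempty totally disconnected compact set. There is a series (1), with $(a_n)$ an interpolating sequence, that converges uniformly on $\overline{\mathbb D}$ to a function $f$ univalent in $\mathbb D$. The domain $G=f(\mathbb D)$ is a Nevanlinna domain,*
$$K\subset\partial_aG=\partial G,$$
*and $\partial G\setminus K$ is covered by countably many rectifiable arcs.*

**Corollary.** *For every $\beta\in[1,2]$ there is such an $f$ with $\dim\partial_aG=\dim\partial G=\beta$. For $\beta=2$, the set $\partial_aG$ can have positive area.*

Indeed, for $\beta<2$ let $K$ be the four-corner Cantor set with ratio $4^{-1/\beta}$, which has dimension $\beta$. For $\beta=2$ let $K=C\times C$, where $C$ is a Cantor set of positive length.

The corollary contains Theorems 1, 3 and 5 of [4]. To my knowledge, Theorem A and the positive area of the *accessible* boundary are new. The two remaining theorems of [4] also have short proofs.

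**Theorem B** ([4, Theorem 4]). *For every $\beta\in[1,2]$ there is a univalent $F\in PW^\infty_{[0,1]}$ such that $F(\mathbb C_+)$ is a Nevanlinna domain with boundary of dimension $\beta$.*

**Theorem C** (the lower bound in [4, Theorem 2]). *There is $c>0$ such that for each $N\ge1$ some rational function $R$ of degree at most $N$ is univalent in $\mathbb D$, satisfies $|R|\le1$ on $\overline{\mathbb D}$, and has $\int_{\mathbb T}|R'|\,|dz|\ge c\sqrt N$.*

The matching upper bound, quoted in [4], is due to Baranov and Fedorovskiy [3].

### What is simpler

The proof of [4, Theorem 3] uses Mazalov's "needles". These are rational functions with very many poles, obtained by Simpson quadrature and controlled by six estimates. They are placed along a self-similar tree. Univalence is maintained through a system of derivative and separation inequalities, and dimension $2$ needs a further construction.

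We keep the idea, from [4, 10], of growing the domain by adding poles ever closer to $\mathbb T$. But we add one pole at a time, always at the point of the current domain *nearest to the next target*. This choice rules out overlaps automatically. We need no needles, no quadrature, no self-similarity and no quantitative control of univalence, and all values of $\beta$ are treated at once.

Sections 2 and 3 contain the whole proof of Theorem A. Only textbook facts are quoted in this paper.

## 2. Adding one pole

Write $f[z,w]=\dfrac{f(z)-f(w)}{z-w}$, with $f[z,z]=f'(z)$. Call a rational function $f$ *admissible* if it has no poles in $\overline{\mathbb D}$ and $f[z,w]\ne0$ for all $z,w\in\overline{\mathbb D}$. An admissible function is injective on $\overline{\mathbb D}$.

**Lemma 1.** *Let $f$ be admissible and $q\notin f(\overline{\mathbb D})$. Let $p=f(\zeta)$ be a point of $f(\overline{\mathbb D})$ nearest to $q$, so that $\zeta\in\mathbb T$. Put*
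$$
g_r=f+(q-p)k_r,\qquad k_r(z)=\frac{1-r}{1-r\bar\zeta z},
$$
*so that $g_r(\zeta)=q$. Let $\varepsilon>0$, and let $\Delta$ be an open disc with centre $q$ that contains $p$. Then for all $r<1$ close enough to $1$:*

1. *for each $z\in\overline{\mathbb D}$, either $|g_r(z)-f(z)|<\varepsilon$, or both $f(z)$ and $g_r(z)$ lie in $\Delta$;*
2. *$g_r$ is admissible.*

Geometrically, the new pole attaches the disc with diameter $[p,q]$ through a narrow neck, as in the classical Neumann oval. Divided differences were used to test univalence in a related problem in [1, §4].

*Proof.* After a rotation of $z$ and an affine change of $f$, we may assume $\zeta=1$, $p=0$, $q=-1$. Then
$$g_r=f-k_r,\qquad |f+1|\ge1\ \text{ on }\overline{\mathbb D}.$$
As $r\to1$, we have $k_r\to0$ locally uniformly in $\mathbb C\setminus\{1\}$. Also $\operatorname{Re}(1/k_r)\ge1$ on $\overline{\mathbb D}$, so $-k_r$ maps $\overline{\mathbb D}$ into the closed disc $Q\subset\Delta$ with diameter $[-1,0]$.

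Thus $f(z)$ and $g_r(z)$ are both within $|f(z)|$ of $Q$. They therefore lie in $\Delta$ for $z$ in a neighbourhood of $1$ in $\overline{\mathbb D}$ that does not depend on $r$. Off this neighbourhood $k_r\to0$ uniformly. This proves part 1.

Suppose part 2 fails. Then along a sequence $r\to1$ there are points $z,w\in\overline{\mathbb D}$, depending on $r$, with $g_r[z,w]=0$, $z\to z_0$ and $w\to w_0$. By symmetry there are three cases.

*Case 1: $z_0\ne1$ and $w_0\ne1$.* Then $k_r[z,w]\to0$, so $f[z_0,w_0]=0$, a contradiction.

*Case 2: $z_0=1\ne w_0$.* From $g_r(z)=g_r(w)$ we get $f(w_0)=-\lim k_r(z)\in Q$. But $Q$ meets $f(\overline{\mathbb D})$ only at $0$. So $f(w_0)=f(1)$, a contradiction.

*Case 3: $z_0=w_0=1$.* Pass to the closed right half-plane by setting
$$
x=\frac{1-z}{1+z},\qquad y=\frac{1-w}{1+w},\qquad t=\frac{1-r}{1+r},\qquad \varphi(x)=f\Bigl(\frac{1-x}{1+x}\Bigr).
$$
Then $x,y,t\to0$ and $k_r(z)=t+t(1-t)/(x+t)$. The equation $g_r[z,w]=0$ becomes
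$$
\frac{(x+t)(y+t)}{t}+\frac{1-t}{\varphi[x,y]}=0. \tag{2}
$$
Expand $1/\varphi(s)=a/s+b+O(s)$ at $s=0$, where $a\neq0$. The inequality $|\varphi+1|\ge1$ says that $\operatorname{Re}(1/\varphi(s))\ge-\frac12$ for $\operatorname{Re}s\ge0$, $s\ne0$. Letting $s\to0$ along all rays in this half-plane gives $a>0$. Taking $s$ imaginary then gives $\operatorname{Re}b\ge-\frac12$.

Since $\varphi(s)=s/a-bs^2/a^2+O(s^3)$, we have
$$1/\varphi[x,y]=a+b(x+y)+O(|x|^2+|y|^2).$$
So (2) reads
$$
\frac{xy}{t}+\bigl(t+(1-t)a\bigr)+\bigl(1+(1-t)b\bigr)(x+y)=O(|x|^2+|y|^2). \tag{3}
$$
In particular $xy/t\to-a$, so eventually $\operatorname{Re}(xy)<0$. This means $\operatorname{Im}x\operatorname{Im}y>\operatorname{Re}x\operatorname{Re}y\ge0$. Hence $x,y\ne0$ and $|x+y|^2\ge|x|^2+|y|^2$. Dividing (3) by $x+y$ gives
$$
\frac{1}{t\,(1/x+1/y)}+\frac{t+(1-t)a}{x+y}+(1+b)\longrightarrow0 .
$$
The first two terms have nonnegative real part, and $\operatorname{Re}(1+b)\ge\frac12$. This is a contradiction. ∎

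## 3. Proof of Theorem A

### Step 1. The targets

We choose open discs $\Delta_n=D(q_n,\rho_n)$, $n\ge0$, with doubles $2\Delta_n=D(q_n,2\rho_n)$, such that:

* **(a)** $2\Delta_n\cap K=\varnothing$, $\operatorname{dist}(q_n,K)\to0$, and every point of $K$ is a limit point of $(q_n)$;
* **(b)** for $n\ge1$, the disc $\Delta_n$ contains one of $q_0,\dots,q_{n-1}$;
* **(c)** the components of $\bigcup_{n>N}2\Delta_n$ have diameter at most $\delta_N$, where $\delta_N\to0$.

For $j\ge1$ let $U_j$ be the open $2^{-j}$-neighbourhood of $K$, and let $U_0\supset U_1$ be an open disc. Each $U_j$ has finitely many components. Their largest diameter tends to $0$, because $K$ is compact and totally disconnected. Such a set has no interior and does not separate any plane domain [7, Theorem IV.4 and its corollaries]. (For $K=C\times C$ this is evident, since the horizontal and vertical lines that miss $K$ are dense.)

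In each component $V$ of each $U_j$, pick a nonzero point $x_V\in V\setminus K$. For each component $V'\subset V$ of $U_{j+1}$, join $x_V$ to $x_{V'}$ by a path in $V\setminus K$. Along the path place a finite chain of small discs whose doubles lie in $V\setminus K$. The first is centred at $x_V$, the last is centred at $x_{V'}$, and each contains the centre of its predecessor. List these chains for $j=0$, then for $j=1$, and so on. Each generation $j$ is finite, and its doubled discs lie in $U_j$, so (a)–(c) hold.

By (a), $\rho_n\to0$, and each $q_m$ lies in only finitely many of the discs. Fix $\varepsilon_n>0$ such that
$$\sum_{n>m}\varepsilon_n<\rho_m\qquad\text{for all }m\ge0. \tag{4}$$

### Step 2. The induction

We construct admissible functions $f_n$ such that:

* **(i)** for $n\ge1$ and $z\in\overline{\mathbb D}$, either $|f_n(z)-f_{n-1}(z)|<\varepsilon_n$, or both values lie in $\Delta_n$;
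* **(ii)** $f_n(\mathbb D)$ meets every disc $\Delta_k$ that contains one of $q_0,\dots,q_n$.

Start with $f_0(z)=q_0/(1-a_0z)$, where $a_0>0$ is so small that $f_0(\overline{\mathbb D})\subset\Delta_0$.

Suppose $f_{n-1}$ is given. If $q_n\in f_{n-1}(\overline{\mathbb D})$, put $f_n=f_{n-1}$. Otherwise let $p_n=f_{n-1}(\zeta_n)$ be a point of $f_{n-1}(\overline{\mathbb D})$ nearest to $q_n$. By (b) and (ii), $p_n\in\Delta_n$. For $r$ close to $1$, Lemma 1 shows that
$$
f_n(z)=f_{n-1}(z)+\frac{c_n}{1-\bar a_nz},\qquad a_n=r\zeta_n,\quad c_n=(q_n-p_n)(1-r),
$$
is admissible and satisfies (i). As $r\to1$, this function tends to $f_{n-1}$ pointwise in $\mathbb D$. So for $r$ close to $1$, its image still meets the finitely many discs required by (ii) at stage $n-1$. We also require $1-|a_n|\le\frac12(1-|a_m|)$ for all previously chosen $a_m$.

In both cases $q_n\in f_n(\overline{\mathbb D})$, so $f_n(\mathbb D)$ meets every open disc containing $q_n$. This gives (ii).

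### Step 3. Uniform convergence

Fix $z\in\overline{\mathbb D}$. Call $m\ge1$ a *jump* if $|f_m(z)-f_{m-1}(z)|\ge\varepsilon_m$. By (i), both values then lie in $\Delta_m$. By (4), if $m$ is a jump or $m=0$, then $f_n(z)\in2\Delta_m$ for all $n\ge m$ before the next jump. This has two consequences.

First, $f_n(z)\notin K$ for every $n$.

Second, if $m<m'$ are consecutive jumps, then $2\Delta_m$ and $2\Delta_{m'}$ intersect, since both contain $f_{m'-1}(z)$. So if $m$ is the first jump after $N$, all the values $f_n(z)$ with $n\ge m-1$ lie in one component of $\bigcup_{k>N}2\Delta_k$. Between time $N$ and that jump, or forever if there is none, the values stay within $\rho_N$ of $f_N(z)$. Therefore
$$|f_n(z)-f_N(z)|\le\rho_N+\delta_N\qquad(n\ge N).$$
Hence $f_n$ converges uniformly on $\overline{\mathbb D}$ to a continuous function $f$, holomorphic in $\mathbb D$.

### Step 4. The limit

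*Univalence and accessibility.* By (ii), the compact set $f(\overline{\mathbb D})$ meets every $\overline{\Delta_k}$, so by (a) it contains $K$. It also meets $\overline{\Delta_0}$, which misses $K$, so $f$ is not constant. By Hurwitz's theorem, $f$ is univalent in $\mathbb D$ and omits every point of $K$ there. Thus $K\subset f(\mathbb T)=\partial G$. Every point of $f(\mathbb T)$ is accessible along the image of a radius.

*The form (1).* Infinitely many poles were added, since each $f_n(\overline{\mathbb D})$ misses $K$. The numbers $1-|a_n|$ decrease by a factor of at least $2$ each time. So $(a_n)$ is an interpolating Blaschke sequence [6, Theorem 9.2], and $\sum|c_n|<\infty$.

*The rest of the boundary.* Let $E\subset\mathbb T$ be the set of limit points of $(a_n)$, or equivalently of $(\zeta_n)$. Since $f_{n-1}(\zeta_n)\in\Delta_n$, uniform convergence and (a) give $f(E)\subset K$. Since $\sum|c_n|<\infty$, the sum (1) is holomorphic near each point of $\mathbb T\setminus E$. Thus $\partial G\setminus K$ lies in $f(\mathbb T\setminus E)$, a countable union of rectifiable arcs.

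*The Nevanlinna property.* Let $B$ be the Blaschke product with zeros $a_n$. Almost everywhere on $\mathbb T$,
$$B(z)\overline{f(z)}=\sum_n\bar c_n\,\frac{zB(z)}{z-a_n}.$$
Each term lies in $H^\infty$, and by Step 3 the series converges in $L^\infty(\mathbb T)$. So its sum $u$ lies in $H^\infty$, and $\bar f=u/B$. ∎

## 4. Proof of Theorem B

As in [4], the domain is an infinitely long snake. We obtain it by restricting the map of Theorem A to a spiral and then cutting off the high frequencies. Put
$$\Omega=\{x+iy:\ y>-1-|x|\}.$$

**Lemma 2.** *Let $g$ be bounded and univalent in $\Omega$. For large $\lambda$ there is a function $g_\lambda$, bounded and holomorphic in $\{\operatorname{Im}z>-1\}$ and univalent in $\mathbb C_+$, with spectrum in $[0,\lambda]$, such that $g_\lambda-g\to0$ at infinity in $\mathbb C_+$.*

*Proof.* Take a Schwartz function $\psi$ whose Fourier transform is supported in $[-1,1]$ and equals $1$ near $0$. Thus $\int\psi=1$, and all higher moments of $\psi$ vanish. For $\lambda\ge1$ put
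$$g_\lambda(z)=\int_{\mathbb R}g(z-s/\lambda)\,\psi(s)\,ds,\qquad e_\lambda=g_\lambda-g .$$
Since $g\in H^\infty(\mathbb C_+)$ has spectrum in $[0,\infty)$, the spectrum of $g_\lambda$ lies in $[0,\lambda]$.

Let $z\in\mathbb C_+$. The disc $D(z,(1+|z|)/3)$ lies in $\Omega$, so $|g^{(j)}(z)|\le C_j(1+|z|)^{-j}$. Apply Taylor's formula with fourth-order remainder to $g$ and $g'$ under the integral, using $1+|z|\le(1+|z-\tau|)(1+|s|)$ for $|\tau|\le|s|$. This gives
$$|e_\lambda(z)|+|e_\lambda'(z)|\le C\lambda^{-4}(1+|z|)^{-4}. \tag{5}$$

The map $\omega=z/(z+2i)$ takes $\{\operatorname{Im}z>-1\}$ onto $\mathbb D$. So Koebe's distortion theorem gives, for $z\in\mathbb C_+$,
$$|g'(z)|\ge c_1(1-|\omega|^2)\,|\omega'(z)|\ge c\,(1+|z|)^{-4}.$$

Now take distinct $z,w\in\mathbb C_+$ with $|z|\le|w|$, and put $d=\min(1,|z-w|)$. Koebe's one-quarter theorem in $D(z,d)$ and estimate (5) give, respectively,
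$$
|g(z)-g(w)|\ge\frac{c\,d}{4(1+|z|)^{4}},\qquad |e_\lambda(z)-e_\lambda(w)|\le \frac{C'\lambda^{-4}d}{(1+|z|)^{4}}.
$$
Hence $g_\lambda(z)\ne g_\lambda(w)$ as soon as $C'\lambda^{-4}<c/4$. ∎

*The spiral.* For a large constant $A$ and $z\in\Omega$, define with principal branches
$$u=\xi+i\eta=\log\log(A-iz),\qquad \sigma(z)=\exp(iu-1/u).$$
On $\Omega$, the function $A-iz$ avoids $(-\infty,0]$ and has modulus at least $(A-1)/\sqrt2$. So $u$ is univalent, $\xi$ is uniformly large, and $|\eta|\le5e^{-\xi}$. Therefore, with an absolute implied constant,
$$iu-1/u=i\xi-1/\xi+O(e^{-\xi}). \tag{6}$$
In particular $|\sigma|<1$.

Suppose $\sigma(z_1)=\sigma(z_2)$, with $\xi_1\le\xi_2$. The two values of $iu-1/u$ differ by
$$(u_2-u_1)\Bigl(i+\frac1{u_1u_2}\Bigr)=2\pi ik,\qquad k\in\mathbb Z.$$
If $k\ne0$, the imaginary parts in (6) give $\xi_2\ge\xi_1+1$. The real parts then differ by at least $\frac1{\xi_1(\xi_1+1)}-O(e^{-\xi_1})>0$, which is impossible. So $k=0$, $u_1=u_2$ and $z_1=z_2$. Thus $\sigma:\Omega\to\mathbb D$ is univalent. By (6), its cluster set as $z\to\infty$ in $\mathbb C_+$ is exactly $\mathbb T$.

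*Conclusion.* Take $f$ from the Corollary. Apply Lemma 2 to $g=f\circ\sigma$, and put $F(z)=g_\lambda(z/\lambda)$. Then $F$ is univalent in $\mathbb C_+$ and lies in $PW^\infty_{[0,1]}$. Since $f$ is continuous on $\overline{\mathbb D}$, the cluster set of $F$ at infinity is $f(\mathbb T)$. Hence
$$\partial F(\mathbb C_+)=F(\mathbb R)\cup f(\mathbb T).$$
This set has dimension $\beta$, and for $\beta=2$ it can even have positive area. Finally, $e^{ix}\overline{F(x)}$ is bounded and has spectrum in $[0,1]$, so it is the boundary function of some $H\in H^\infty(\mathbb C_+)$. Thus $\bar F=H/e^{iz}$ on $\mathbb R$, and $F(\mathbb C_+)$ is a Nevanlinna domain. ∎

## 5. Proof of Theorem C

As in [4], the image is a spiral and the poles come from a geometric progression. We use a product, in the style of Newman [11], instead of a sum. Univalence can then be read off from the logarithm.

Let $s(u)=e^u/(1+e^u)$. In the strip $|\operatorname{Im}u|\le2$, the function $s$ is bounded, and
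$$|s'(u)|+|s''(u)|+|\operatorname{Im}s(u)|\le Ce^{-|\operatorname{Re}u|},\qquad\int_{\mathbb R}s'(u-x)\,dx=1.$$
For $0<h\le\frac12$ and positive integers $n,M$, put
$$S(u)=\sum_{|k|\le n+M}s(u-kh).$$
Comparing the Riemann sum with the integral, we get $|hS'(u)-1|\le C'(h+e^{-Mh})$ at the points of the strip with $|\operatorname{Re}u|\le nh+1$. Fix $h$ and then $M$, independently of $n$, so that this is at most $\frac12$. At these points, with an absolute constant $C_0$,
$$\operatorname{Re}S'\ge1,\qquad|\operatorname{Im}S|\le C_0,\qquad|S|\le C_0n. \tag{7}$$

Let $\alpha=2\pi i/(\sqrt n+3C_0i)$, with $n$ so large that $|\alpha|<0.4$. On the rectangle $\Pi=\{|\operatorname{Re}u|\le nh,\ |\operatorname{Im}u|\le\pi/2\}$, the average
$$L(u)=\int_0^1S(u+\tau\alpha)\,d\tau$$
also satisfies (7). Since $s$ is the derivative of $\log(1+e^u)$,
$$
e^{\alpha L(u)}=R(e^u),\qquad\text{where}\quad R(z)=\prod_{|k|\le n+M}\frac{1+ze^{\alpha-kh}}{1+ze^{-kh}}.
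$$

The function $L$ is injective on $\Pi$, because $\Pi$ is convex and $\operatorname{Re}L'>0$. Two values of $L$ cannot differ by a nonzero integer multiple of $2\pi i/\alpha=\sqrt n+3C_0i$, because $|\operatorname{Im}L|\le C_0$. So $R$ is injective on $\exp\Pi$, which contains the closed disc $\Delta$ with diameter $[e^{-nh},e^{nh}]$.

Since $\operatorname{Re}\alpha=O(1/n)$, (7) gives $\operatorname{Re}(\alpha L)=O(1)$. Thus $c_1\le|R|\le C_1$ on $\Delta$, with absolute positive constants. Consequently
$$
\int_{\partial\Delta}|R'|\,|dz|\ \ge\ c_1|\alpha|\,|L(nh)-L(-nh)|\ \ge\ 2c_1|\alpha|nh\ \ge\ c_2\sqrt n .
$$
The degree of $R$ is at most $2(n+M)+1$. Given a large $N$, take $n=\lfloor(N-1)/2\rfloor-M$, and compose $R/C_1$ with an affine map of $\overline{\mathbb D}$ onto $\Delta$. For the finitely many remaining $N$, use $R(z)=z$. ∎
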